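\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathcal E}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of LTE]{A short proof of local thermal equilibrium
for a stochastic model of heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns a model in which particles wander through a bounded region
of $\R^d$, trading energy with the sites they visit and with a heat bath of
nonconstant temperature. Li, N\'andori and Young proved that in the infinite
volume limit its steady state is in local thermal equilibrium, with a harmonic
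temperature profile. We give a short proof of their theorems, the same in every
dimension. Following De Masi, Ferrari and Gabrielli, we write the steady state
as a mixture of product measures with random temperatures. We then bound the
fluctuations of these temperatures by the maximum principle, using one explicit
barrier. Convergence is obtained in total variation, uniformly in the number
and positions of the particles.
\end{abstract}

\maketitle

\section{Introduction}

A system whose boundary is held at unequal temperatures never reaches
equilibrium. One expects nonetheless that each small part of it looks like an
equilibrium system at some temperature, and that these temperatures obey the
Fourier Law. The first property is known as local thermal equilibrium (LTE).
Li, N\'andori and Young \cite{LNY15} established both for the nonequilibrium
steady states (NESS) of a stochastic particle system in arbitrary dimension.
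Our purpose is to give a much shorter proof of their results.

Informally, the model is as follows; Sect.~2.1 has the definition. Particles
perform independent random walks on the lattice points of $L\D$, where
$\D\subset\R^d$ is a bounded domain and $L$ is large. Sites and particles both
hold energy. Before each jump, a particle splits at random the sum of its
energy and that of its site. A particle that tries to leave the domain
receives a fresh energy from a bath, whose temperature is a given function $T$
on $\partial\D$. Let $u$ be the harmonic function with boundary values $T$.
The results are that as $L\to\infty$,

\smallskip
(1) the mean energy near $xL$ tends to $u(x)$, and

(2) the site and particle energies near $xL$ become independent and
exponentially distributed with mean $u(x)$.

\smallskip
The proof has two steps. First, the NESS is a mixture of products of
exponential distributions, whose random means are called \emph{hidden
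temperatures}. Independence and the exponential law are thus built in, and all
that is needed is a second moment bound on a single hidden temperature. Second,
the two-point function of the hidden temperatures is harmonic for a finite
Markov chain that carries two ``packets'' to the bath. We compare it with a
barrier of the form
\begin{equation}\label{eq:idea}
h(z)h(z')-2\omega\,|h(z)-h(z')| ,
\end{equation}
suitably corrected when $z=z'$. Here $z,z'$ are the locations of the packets,
$h$ is the discrete harmonic extension of $T$, and $\omega$ is its largest
increment along an edge. The variance of each hidden temperature comes out as
$O(\omega)$, whatever the dimension or the shape of the domain.

In \cite{LNY15}, moments of order $N$ are expressed through $N$ packets, which
are then shown to decouple. This is done by estimates on encounters of random
walks for $d=2$, by transience for $d>2$, and by de Finetti's theorem for
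$d=1$; particle energies call for a further version of the duality. None of
this is needed here, nor is the invariance principle. Apart from textbook facts
on finite or compact Markov chains and on the Dirichlet problem, everything we
use is proved below.

\bigskip\noindent
{\bf Related works.} The model descends from the chains of Eckmann and Young
\cite{EY06}. Dual packets go back to Kipnis, Marchioro and Presutti
\cite{KMP82}, and were adapted to the present model in \cite{RY07} (one
particle, $d=1$) and \cite{LNY15}. N\'andori \cite{N16} proved LTE for
inhomogeneous KMP models; in dimensions $d\ge2$ he did so through a diffusive
limit for the dual particles. For exclusion and inclusion processes in
Lipschitz domains, a weak form of local equilibrium is proved in \cite{DPS21}.

Both of our steps start from earlier ideas. Hidden temperatures are due to De
Masi, Ferrari and Gabrielli \cite{DFG23}, who constructed them for the KMP model
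on any finite graph and bounded their correlations in one dimension; see
\cite{GRT24} for other models. Lemma~\ref{lem:mixture} is their argument,
transferred to moving particles. The function $zz'-c|z-z'|$ is used for two
packets on an interval in \cite[Sect.~6.1]{LNY15}, where the argument is
attributed to \cite{RY07}. What we add is the observation that, once
coordinates are replaced by values of $h$ as in (\ref{eq:idea}), this function
works in every dimension, and that together with hidden temperatures it yields
all of the theorems of \cite{LNY15} at once.

\section{Model and Results}

\subsection{Model description}

Let $d\ge1$, and let $\D\subset\R^d$ be a bounded open rectangle or a bounded
connected open set with $C^2$ boundary. The bath temperature $T$ is a positive
continuous function on $\partial\D$, extended continuously to a neighborhood.
Only its values very near $\partial\D$ matter, so we may take $T$ to be
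continuous on $\R^d$, with $0<T_-\le T\le T_+$. We denote by
$u\in C(\bar\D)$ the solution of
$$\Delta u=0\ \text{ in }\D,\qquad u|_{\partial\D}=T$$
(see \cite[Sect.~2.8]{GT01}). Setting $u=T$ outside $\D$ makes $u$ continuous
on $\R^d$.

The set of \emph{sites} is $\D_L=L\D\cap\Z^d$, and the \emph{bath} $\B_L$
consists of the points of $\Z^d\setminus\D_L$ with a neighbor in $\D_L$. As in
\cite{LNY15}, we consider only those $L$ for which $\D_L$ is connected. There
are $M=M(L)\ge1$ particles, with positions $X=(X_1,\dots,X_M)\in\D_L^M$. It is
convenient to treat sites and particles alike, so we call the elements of the
disjoint union
$$\C=\D_L\sqcup\{1,\dots,M\}$$
\emph{cells}. Cell $c$ holds an energy $\xi_c\ge0$. Its \emph{location}
$z_c=z_c(X)$ is $c$ if $c$ is a site, and $X_c$ if $c$ is a particle. We write
$\Ex_t$ for the exponential distribution with mean $t$.

Each particle acts at rate $1$, independently of the others. When particle $k$
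acts, at site $v=X_k$, it picks one of the $2d$ neighbors $w$ of $v$ and a
number $p\in[0,1]$, both uniformly and independently. Then:
\begin{itemize}
\item[(E1)] The pair $(\xi_v,\xi_k)$ is replaced by
$\big(p(\xi_v+\xi_k),\,(1-p)(\xi_v+\xi_k)\big)$.
\item[(E2)] If $w\in\D_L$, the particle moves to $w$. If $w\in\B_L$, it stays at
$v$, and $\xi_k$ is replaced by an independent sample of $\Ex_{T(w/L)}$. We call
the latter a \emph{bounce}.
\end{itemize}

The total rate is the constant $M$, so this process is a discrete time chain
run at the times of a Poisson process, with $k$ chosen uniformly at each step.
The two have the same invariant measures, and we work in discrete time from now
on.

\subsection{Statement of results}

\begin{proposition}\label{prop:ness}
There is a unique invariant probability measure $\mu^{(L)}$, and the law of the
process converges weakly to it from every initial distribution. Under
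$\mu^{(L)}$, the configuration $X$ is uniform on $\D_L^M$.
\end{proposition}

All statements below refer to $\mu^{(L)}$. In Theorems
\ref{thm:mean}--\ref{thm:dense} we fix $x\in\D$ and $n\ge1$, and let
$v_1,\dots,v_n$ be distinct sites, depending on $L$, such that
$$v_j/L\to x\qquad\text{as }L\to\infty .$$
Writing $\langle\cdot\rangle$ for the nearest lattice point, this covers both
the microscopic scale, $v_j=\langle xL\rangle+s_j$ with distinct
$s_j\in\Z^d$, and the mesoscopic scales,
$v_j=\langle xL+L^\vartheta s_j\rangle$ with distinct $s_j\in\R^d$ and
$0<\vartheta<1$. The next three theorems therefore contain Theorems 1--4 of
\cite{LNY15}.

\begin{theorem}[\bf Mean energy profile]\label{thm:mean}
For any $M(L)$, we have $\E(\xi_{v_1})\to u(x)$.
\end{theorem}

\begin{theorem}[\bf LTE for sites]\label{thm:site}
For any $M(L)$, the law of $(\xi_{v_1},\dots,\xi_{v_n})$ converges to
$\Ex_{u(x)}^{\otimes n}$.
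\end{theorem}

\begin{theorem}[\bf LTE for sites and particles]\label{thm:dense}
Assume that $M(L)/L^d\to\alpha\vol(\D)$ with $\alpha>0$.
\begin{itemize}
\item[(1)] The numbers of particles at $v_1,\dots,v_n$ converge in law to
independent Poisson variables with mean $\alpha$.
\item[(2)] Given that these numbers are $K_1,\dots,K_n$, the energies of the $n$
sites and of the particles at them converge in law to $n+\sum_jK_j$ independent
variables with law $\Ex_{u(x)}$. The particles at each site may be listed by
label or left unordered.
\end{itemize}
\end{theorem}

We deduce these from one uniform statement, in which $\TV$ is the total
variation distance.

\begin{theorem}[\bf LTE given the particle positions]\label{thm:uniform}
There are numbers $\varepsilon_L\to0$, depending only on $\D$ and $T$, such that
for all $M\ge1$, $X\in\D_L^M$, $c\in\C$ and $A\subset\C$,
\begin{gather*}
\big|\E(\xi_c\mid X)-u(z_c/L)\big|\le\varepsilon_L,\\
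\TV\Big(\mathrm{Law}\big((\xi_a)_{a\in A}\mid X\big),\
\bigotimes_{a\in A}\Ex_{u(z_a/L)}\Big)\le|A|\,\varepsilon_L .
\end{gather*}
\end{theorem}

\section{Preliminaries}

\subsection{Harmonic functions}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $P$ be a transition matrix on a finite set $\Omega$, and suppose that
$\Omega_0\subset\Omega$ can be reached from every state. If $Pf\le f$ outside
$\Omega_0$, then $f$ attains its minimum on $\Omega_0$.
\end{lemma}

\begin{proof}
If the minimum is attained at a state outside $\Omega_0$, it is also attained at
every state accessible from there in one step. Follow a path to $\Omega_0$.
\end{proof}

Let $h$ be the function on $\D_L\cup\B_L$ satisfying
$$h(v)=\frac1{2d}\sum_{w\sim v}h(w)\quad(v\in\D_L),\qquad
h(w)=T(w/L)\quad(w\in\B_L),$$
where $w\sim v$ means that $w$ is a neighbor of $v$. By Lemma~\ref{lem:max} this
linear system has at most one solution, hence exactly one, and
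$T_-\le h\le T_+$. Put
$$\delta_L=\max_{v\in\D_L\cup\B_L}|h(v)-u(v/L)|,\qquad
\omega_L=\max_{v\in\D_L,\ w\sim v}|h(w)-h(v)| .$$

\begin{proposition}\label{prop:h}
As $L\to\infty$, $\delta_L\to0$ and $\omega_L\to0$.
\end{proposition}

This is the classical convergence of the finite difference method for Laplace's
equation, which goes back to \cite{CFL28}. A short proof is given in the
Appendix.

\subsection{Exponential random variables}

\begin{lemma}\label{lem:exp}
{\rm (a)} Let $\zeta,\zeta'$ have law $\Ex_1$, let $p$ be uniform on $[0,1]$, and
let the three be independent. Then $U=\zeta/(\zeta+\zeta')$,
$p(\zeta+\zeta')$ and $(1-p)(\zeta+\zeta')$ are independent. The first is uniform
on $[0,1]$, and the other two have law $\Ex_1$.

{\rm (b)} If $s,t\ge T_-$, then $\TV(\Ex_s,\Ex_t)\le|s-t|/T_-$.
\end{lemma}

\begin{proof}
(a) With $r=\zeta+\zeta'$, we have
$e^{-\zeta-\zeta'}d\zeta\,d\zeta'=re^{-r}dr\,dU$. So $U$ is uniform and
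independent of $(r,p)$, and $(pr,(1-p)r)$ has the same law as
$(Ur,(1-U)r)=(\zeta,\zeta')$.

(b) If $s\le t$, the density of $\Ex_t$ is at least $s/t$ times that of $\Ex_s$,
so the distance is at most $1-s/t$.
\end{proof}

\section{Hidden temperatures}

\subsection{Motivation and definition}

Suppose that a site and a particle hold independent exponential energies with
different means. By Lemma~\ref{lem:exp}(a), after (E1) they again hold
independent exponential energies, now with a common \emph{random} mean. It is
therefore natural to follow the means instead of the energies.

The \emph{temperature chain} has states
$(\theta,X)\in[T_-,T_+]^{\C}\times\D_L^M$. For $w\in\B_L$ we set
$\theta_w=T(w/L)$ once and for all. In one step, a particle $k$, a neighbor $w$
of $v=X_k$ and a number $U\in[0,1]$ are chosen uniformly, and then:
\begin{itemize}
\item[(T1)] Both $\theta_v$ and $\theta_k$ are replaced by
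$U\theta_v+(1-U)\theta_k$.
\item[(T2)] If $w\in\D_L$, the particle moves to $w$. If $w\in\B_L$, it stays at
$v$, and $\theta_k$ is replaced by $\theta_w$.
\end{itemize}
This is a Feller chain on a compact space, so it has an invariant probability
measure. We fix one and call it $\pi$. The configuration $X$ by itself is a
finite Markov chain, which is symmetric, irreducible and, because of bounces,
aperiodic. In particular $X$ is uniform under $\pi$.

\subsection{The steady state as a mixture}

\begin{lemma}\label{lem:mixture}
Let $(\theta,X)$ have law $\pi$, and let $(\zeta_c)_{c\in\C}$ be independent
variables with law $\Ex_1$, independent of $(\theta,X)$. Put
$\xi_c=\theta_c\zeta_c$. Then the law of $(\xi,X)$ is invariant for
{\rm (E1)--(E2)}.
\end{lemma}

\begin{proof}
Condition on $\theta$, $X$, $k$ and $w$, and let
$U=\zeta_v/(\zeta_v+\zeta_k)$ and $\bar\theta=U\theta_v+(1-U)\theta_k$. After
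(E1), the energies of $v$ and $k$ are
$$\bar\theta\cdot p(\zeta_v+\zeta_k)\qquad\text{and}\qquad
\bar\theta\cdot(1-p)(\zeta_v+\zeta_k).$$
By Lemma~\ref{lem:exp}(a), $U$ is uniform, and the two factors multiplying
$\bar\theta$ have law $\Ex_1$ and are independent of each other, of $U$, and of
the remaining $\zeta_c$. A bounce replaces the energy of $k$ by $\theta_w$ times
a fresh variable with law $\Ex_1$. So the new state has the same form as the old
one, with $(\theta,X)$ advanced by (T1)--(T2). This preserves $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ness}]
Let $\mu^{(L)}$ be the measure in Lemma~\ref{lem:mixture}. It remains to prove
convergence, which implies uniqueness. Start one copy of the process from
$\mu^{(L)}$ and another from any distribution. Run them independently until
their particle configurations agree, which happens almost surely. From then on
use the same $k,w,p$ and the same bath energies in both.

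The difference of the two energy vectors now evolves linearly, by (E1)--(E2)
with all bath energies equal to $0$. Under this evolution, a unit of energy
spreads like the law of a token that, in each exchange involving its cell, goes
to the site with probability $p$ and to the particle otherwise, and that is
removed when its particle bounces. Averaging over $p$, the token and $X$ form a
finite Markov chain in which removal can be reached from every state. The
expected amount of energy remaining thus tends to $0$. By linearity, the
difference between the two copies tends to $0$ in probability.
\end{proof}

\subsection{Consequences for LTE}

From now on $\xi$, $\theta$ and $X$ are as in Lemma~\ref{lem:mixture}. The
theorems reduce to the following estimate, which is proved in Section~5.

\begin{proposition}\label{prop:var}
For all $M\ge1$, $X\in\D_L^M$ and $c\in\C$,
$$\E\big((\theta_c-h(z_c))^2\mid X\big)\le3\,(T_+-T_-)\,\omega_L .$$
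\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:mean}--\ref{thm:uniform} assuming
Proposition~\ref{prop:var}]
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:h},
$$\E\big(|\theta_c-u(z_c/L)|\ \big|\ X\big)\le
\varepsilon_L':=\delta_L+\sqrt{3(T_+-T_-)\omega_L}\ \longrightarrow\ 0 .$$
Given $(\theta,X)$, the energies are independent with laws $\Ex_{\theta_c}$.
Hence $\E(\xi_c\mid X)=\E(\theta_c\mid X)$. Also, since $\TV$ is convex and is
subadditive over products, Lemma~\ref{lem:exp}(b) bounds the distance in
Theorem~\ref{thm:uniform} by $|A|\varepsilon'_L/T_-$. This proves
Theorem~\ref{thm:uniform}, with $\varepsilon_L=\varepsilon_L'\max(1,1/T_-)$.

We have $u(v_j/L)\to u(x)$, so by Lemma~\ref{lem:exp}(b),
$\Ex_{u(v_j/L)}\to\Ex_{u(x)}$ in total variation. Averaging
Theorem~\ref{thm:uniform} over all $X$, with $c=v_1$ and $A=\{v_1,\dots,v_n\}$,
gives Theorems \ref{thm:mean} and \ref{thm:site}. For
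Theorem~\ref{thm:dense}(2), average only over those $X$ with $K_j$ particles at
$v_j$ for each $j$, and let $A$ consist of the $n$ sites and the particles at
them. Finally, the particles are independent and uniform on $\D_L$, and in
Theorem~\ref{thm:dense} we have $M/|\D_L|\to\alpha$. The generating function of
the particle numbers is therefore
$$\Big(1+\frac1{|\D_L|}\sum_j(t_j-1)\Big)^M\longrightarrow
\prod_je^{\alpha(t_j-1)},$$
which gives Theorem~\ref{thm:dense}(1).
\end{proof}

\section{Concentration of the hidden temperatures}

In this section $L$ and $M$ are fixed, and $\omega=\omega_L$.

\subsection{A dual process with two packets}

Each of two packets lies in a cell or at a point of the bath. The state space is
the finite set
$$\Omega=\{(a,b,X):\ a,b\in\C\sqcup\B_L,\ X\in\D_L^M\},$$
and we put $z_a=a$ for $a\in\B_L$. In one step, a particle $k$, a neighbor $w$
of $X_k$ and a number $U\in[0,1]$ are chosen uniformly, and then:
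\begin{itemize}
\item[(D1)] If $w\in\D_L$, particle $k$ moves to $w$ with the packets it holds.
If $w\in\B_L$, it stays in place, and the packets it holds are deposited at $w$.
Let $X'$ be the resulting configuration, and let $v=X'_k$.
\item[(D2)] Each packet now in cell $v$ or cell $k$ is placed in $v$ with
probability $U$ and in $k$ otherwise, the two packets choosing independently
given $U$.
\end{itemize}
Let $P$ be the transition matrix of this chain. Packets in the bath stay there.
The set $\Omega_0=\{a,b\in\B_L\}$ can be reached from every state, since each
packet in turn can be carried to the bath by a particle.

\begin{lemma}[Duality]\label{lem:dual}
For every $t\in\R$, the function
$$m(a,b,X)=\E\big((\theta_a-t)(\theta_b-t)\mid X\big)$$
satisfies $Pm=m$.
\end{lemma}

\begin{proof}
Consider one step of the stationary temperature chain, from $(\theta',X')$ to
$(\theta,X)$, in which particle $k$ picks the neighbor $w'$ of $v=X'_k$ and the
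number $U$. Let $w=v$ if $w'\in\D_L$, and $w=w'$ if $w'\in\B_L$. The map
$(X',k,w')\mapsto(X,k,w)$ is an involution of the set of triples made of a
configuration, a particle and a neighbor of that particle's site. The first
triple is uniform on this set, so the second is too. Thus, given $X$, the
variables $k,w,U$ are distributed as in a step of the dual process, and $X'$ is
the configuration produced by (D1). Given $(X,k,w,U)$, the law of $\theta'$ is
$\pi(\,\cdot\mid X')$.

Let $q(a,a')$ be the probability, given $(X,k,w,U)$, that (D1)--(D2) take a
packet from $a$ to $a'$. Rules (T1)--(T2) say precisely that
$\theta_a=\sum_{a'}q(a,a')\,\theta'_{a'}$ for every $a$. As
$\sum_{a'}q(a,a')=1$, we obtain
$$m(a,b,X)=\E\Big(\sum_{a',b'}q(a,a')\,q(b,b')\,m(a',b',X')\ \Big|\ X\Big)
=Pm(a,b,X).\qedhere$$
\end{proof}

\subsection{A barrier}

Fix $t\in\R$ and let
$$\Phi(a,b,X)=(h(z_a)-t)(h(z_b)-t).$$
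Since $h$ is harmonic, the mean of $\Phi$ changes only when one particle carries
both packets, and then it increases. To offset this we use
$|h(z_a)-h(z_b)|$, which gains whenever the packets part. Let
$$\gamma(z)=\frac1{2d}\sum_{w\sim z}|h(w)-h(z)|\quad(z\in\D_L),\qquad
\gamma=0\ \text{ on }\B_L,$$
and define
$$R(a,b,X)=\begin{cases}
|h(z_a)-h(z_b)|&\text{if }z_a\ne z_b,\\
\gamma(z_a)&\text{if }z_a=z_b\text{ and }a\ne b,\\
-\gamma(z_a)/2&\text{if }a=b.
\end{cases}$$

\begin{lemma}\label{lem:barrier}
The function $\Psi=\Phi-2\omega R$ satisfies $P\Psi\le\Psi$.
\end{lemma}

\begin{proof}
Let $\Phi'$ and $R'$ denote the values after one step. The location of a packet
changes only if it is held by the chosen particle $k$, and in that case it
becomes $w$.

If both packets take part in (D2), they end in the same cell with probability
$\int_0^1(U^2+(1-U)^2)\,dU=\frac23$. The mean of $R'$ is then
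\begin{equation}\label{eq:pool}
\tfrac13\gamma(v)-\tfrac23\cdot\tfrac12\gamma(v)=0 .
\end{equation}
If at most one packet takes part, (D2) does not affect whether they share a
cell, and so does not change $R$. It follows that when $a=k$,
\begin{equation}\label{eq:lower}
\E(R'\mid k,w)\ge|h(w)-h(z')|,
\end{equation}
where $z'$ is the new location of the second packet. Indeed, there is equality
if $z'\ne w$. If $z'=w$, then either both packets are in the bath and $R'=0$, or
both take part in (D2) and (\ref{eq:pool}) applies, or the second is held by
another particle and $R'=\gamma(w)\ge0$.

We now condition on $k$ and distinguish three cases.

\smallskip\noindent
{\it Case 1. Particle $k$ holds neither packet.} Then $\Phi'=\Phi$. Also $R'=R$,
unless both packets take part in (D2). In that event $a=b=v$, so $R\le0$, while
$R'$ has mean $0$. Hence $\E(R'\mid k)\ge R$.

\smallskip\noindent
{\it Case 2. Particle $k$ holds exactly one packet,} say $a=k$. Since $h$ is
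harmonic, $\E(\Phi'\mid k)=\Phi$. By (\ref{eq:lower}),
$$\E(R'\mid k)\ge\frac1{2d}\sum_{w\sim z_a}|h(w)-h(z_b)| .$$
If $z_a=z_b$, the right side equals $\gamma(z_a)=R$. If not, it is at least
$|h(z_a)-h(z_b)|=R$, by harmonicity and the triangle inequality.

\smallskip\noindent
{\it Case 3. Particle $k$ holds both packets,} at $z=X_k$. By harmonicity,
$$\E(\Phi'\mid k)-\Phi=\frac1{2d}\sum_{w\sim z}(h(w)-h(z))^2\le\omega\gamma(z).$$
By (\ref{eq:lower}), $\E(R'\mid k)\ge0=R+\gamma(z)/2$.

\smallskip
In each case $\E(\Phi'-2\omega R'\mid k)\le\Phi-2\omega R$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Write $\sigma=T_+-T_-$. By Lemmas \ref{lem:dual} and \ref{lem:barrier}, the
function $f=\Psi+2\omega\sigma-m$ satisfies $Pf\le f$. On $\Omega_0$ we have
$m=\Phi$ and $R\le\sigma$, so $f\ge0$ there. By Lemma~\ref{lem:max}, $f\ge0$
everywhere, that is,
$$m\le\Phi-2\omega R+2\omega\sigma .$$
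This holds for every constant $t$. Given $X$ and $c$, choose $t=h(z_c)$ and
evaluate at $(c,c,X)$, where $\Phi=0$ and $R=-\gamma(z_c)/2$. Since
$\gamma\le\sigma$,
$$\E\big((\theta_c-h(z_c))^2\mid X\big)\le\omega\gamma(z_c)+2\omega\sigma
\le3\omega\sigma.\qedhere$$
\end{proof}

\section*{Appendix: Proof of Proposition \ref{prop:h}}

Since $u$ is uniformly continuous on compact sets, $\delta_L\to0$ implies
$\omega_L\to0$. To prove the former we use the standard barrier argument.
Changing $T$ by at most $\varepsilon$ near $\bar\D$ changes $h$ and $u$ by at
most $\varepsilon$, by the maximum principle, so we may assume that $T$ is a
polynomial. Rescale the lattice by $1/L$, so that $\D_L\subset\D$, and let
$$\Delta_Lf(z)=L^2\sum_{w\sim z}(f(w)-f(z)).$$
Then $\Delta_Lh=0$ on $\D_L$. By Taylor's formula, $\Delta_Lf=\Delta f+O(1/L)$
wherever $f$ has bounded third derivatives nearby. Constants $C$ below depend
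only on $\D$ and $T$.

\smallskip\noindent
{\it Near the boundary.} By our assumption on $\D$, there is $r>0$ such that
every $y\in\partial\D$ lies on the boundary of an open ball of radius $r$
disjoint from $\D$. Let $y^*$ be its center, and put
$$\phi(z)=r^{-d}-\|z-y^*\|^{-d},\qquad\text{so that}\qquad
\Delta\phi(z)=-2d\,\|z-y^*\|^{-d-2}.$$
On $\bar\D$ we have $0\le\phi(z)\le C\|z-y\|$. The first three derivatives of
$\phi$ are bounded within distance $r/2$ of $\D$, uniformly in $y$. Choose $K$,
independent of $y$, such that $\Delta(K\phi\pm T)\le-1$ on $\bar\D$. For large
$L$ we then also have $\Delta_L(K\phi\pm T)\le0$ on $\D_L$.

Thus $K\phi\pm(T-u)$ is superharmonic in $\D$ and nonnegative on $\partial\D$,
while $K\phi\pm(T-h)$ is discretely superharmonic in $\D_L$ and at least $-C/L$
on $\B_L$. The continuous and discrete maximum principles give
$|h-u|\le2K\phi+C/L$ on $\D_L$. Taking for $y$ a boundary point nearest to $z$,
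we get
\begin{equation}\label{eq:bdry}
|h(z)-u(z)|\le C\big(\dist(z,\partial\D)+1/L\big),\qquad z\in\D_L .
\end{equation}

\smallskip\noindent
{\it In the interior.} Fix $\rho>0$ and let
$G=\{z\in\D_L:\dist(z,\partial\D)>\rho\}$. Since $u$ is smooth and harmonic in
$\D$, for large $L$ we have $|\Delta_Lu|\le\rho$ on $G$, and all neighbors of $G$
lie in $\D_L$. As $\Delta_L\|z\|^2=2d$, the two functions
$\rho\|z\|^2\pm(h-u)$ are discretely subharmonic on $G$. By Lemma~\ref{lem:max},
their maxima over $\D_L$ are attained outside $G$. Then (\ref{eq:bdry}) gives
$|h-u|\le C(\rho+1/L)$ on $\D_L$, and $h=u$ on $\B_L$. Letting $L\to\infty$ and
then $\rho\to0$ completes the proof. \qed

\end{document}
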